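\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}{Question}

\newcommand{\mad}{\mathrm{mad}}
\newcommand{\FI}{$\mathcal{F}\mathcal{I}_k$-partition}

\title{\bf On the Threshold for Star $k$-Colorings of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\normalsize
A proper vertex coloring is a \textit{star coloring} if no path on four vertices is 2-colored.
Let $f(k)$ be the infimum of the maximum average degree $\mad(G)$ over all graphs $G$ with no star $k$-coloring.
Bu, Cranston, Montassier, Raspaud, and Wang asked for the value of $f(k)$. We prove that
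\[f(k)=4-\frac{4}{k+1}-\Theta(k^{-3}).\]
In particular, for all large $k$, the largest star chromatic number of a graph with $\mad(G)<4-\frac4k$ is exactly $k$. For every $k\ge4$ it is at most $k+6$.
These results also hold for list colorings, and the method shows that planar graphs of girth at least 5 are star 10-colorable, where the previous bound was 16.
We also answer a question of Choi and Park for all $k\ge1000$: the maximum average degree threshold for a partition into a forest and $k$ 2-independent sets is exactly $3-\frac{k+3}{2k^2+3k+3}$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. Multigraphs may have parallel edges but no loops.
A \textit{star $k$-coloring} of a graph $G$ is a proper $k$-coloring with no 2-colored path on four vertices, and the least $k$ for which one exists is the \textit{star chromatic number} $\chi_s(G)$.
The notion goes back to Gr\"unbaum~\cite{Gr}. It was developed by Ne\v set\v ril and Ossona de Mendez~\cite{NO} and by Albertson et al.~\cite{ACKKR}, who related star colorings to orientations.
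We call $G$ \textit{star $k$-choosable} if a star coloring can be chosen from any lists of size $k$ assigned to its vertices.

Much of the work on star colorings concerns sparse graphs.
Albertson et al.~\cite{ACKKR} proved that 20 colors suffice for planar graphs, and that 16 suffice if the girth is at least 5.
For larger girth, most of the best bounds use only the \textit{maximum average degree} $\mad(G)$, which is the largest average degree of a nonempty subgraph of $G$.
This led Bu et al.~\cite{BCMRW} to ask for the value of
\[f(k)=\inf\{\mad(G):\chi_s(G)>k\},\]
and the question was raised again by Choi and Park~\cite{CP}.
The values $f(1)=1$, $f(2)=\frac32$, and $f(3)=2$ are known, and $f(4)\le\frac{18}7$~\cite{BCMRW}.
Subdividing every edge of a large complete graph once gives a graph with large star chromatic number (see~\cite{Wo05}), so $f(k)<4$ for all $k$.
Lower bounds have been proved for one small value of $k$ at a time, by discharging; see Table~\ref{table}. We single out two of them.

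\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c|c|c}
$k$ & 4 & 5 & 6 & 7 & 8\\ \hline
lower bound on $f(k)$ & $\frac52$~\cite{BFKLSY} & $\frac83$~\cite{CP} & $\frac83$~\cite{KT} & $\frac{14}5$~\cite{KT} & $3$~\cite{CRW}
\end{tabular}
\caption{Earlier lower bounds.}\label{table}
\end{table}

\begin{theorem}[\cite{CP}]\label{thm:CP}
Every graph $G$ with $\mad(G)\le\frac83$ is star $5$-colorable.
\end{theorem}

\begin{theorem}[\cite{CRW}]
Every graph $G$ with $\mad(G)<3$ is star $8$-choosable.
\end{theorem}

For a different parameter, the strong odd chromatic number, Choi and Chu~\cite{CC} recently showed that the corresponding threshold is $4-\Theta(1/k)$.
To our knowledge, even the order of magnitude of $4-f(k)$ had not been determined.
Our main theorem determines $f(k)$ up to the constant in a term of order $k^{-3}$.

\begin{theorem}\label{thm:main}
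Let $k$ be an integer.
\begin{itemize}
\item[\rm(i)] If $k\ge10$, then every graph $G$ with $\mad(G)<4-\dfrac4{k-6}$ is star $k$-choosable.
\item[\rm(ii)] If $k\ge10^7$, then every graph $G$ with $\mad(G)<4-\dfrac4{k+1-10^7/k}$ is star $k$-choosable.
\item[\rm(iii)] If $k\ge2$, then some graph $G$ with $\mad(G)\le4-\dfrac4{k+1-1/(k+1)}$ is not star $k$-colorable.
\end{itemize}
In particular, $f(k)=4-\frac4{k+1}-\Theta(k^{-3})$.
\end{theorem}

This is precise enough to give the exact number of colors. The next corollary follows by applying (i) with $k+6$, (ii) with $k$, and (iii) with $k-1$.

\begin{corollary}\label{cor:exact}
For every integer $k\ge4$, the largest star chromatic number of a graph $G$ with $\mad(G)<4-\frac4k$ is between $k$ and $k+6$. For $k\ge10^7$ it is exactly $k$. The same holds for star choosability.
\end{corollary}

For $k=10$, the proof of (i) gives more than is stated there. As a result, the bound of 16 in~\cite{ACKKR} for planar graphs of girth 5 drops to 10.

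\begin{corollary}\label{cor:planar}
Every graph $G$ with $\mad(G)<\frac{10}3$, and hence every planar graph of girth at least $5$, is star $10$-choosable.
\end{corollary}

Theorem~\ref{thm:CP} and the results of~\cite{BFKLSY,BCMRW} were obtained from vertex partitions.
A set is \textit{$2$-independent} in $G$ if its vertices are pairwise at distance at least 3 in $G$.
An \textit{\FI} of $G$ is a partition $F\sqcup I_1\sqcup\dots\sqcup I_k$ of $V(G)$ in which $F$ induces a forest and each $I_j$ is 2-independent.
Such a partition gives a star $(k+3)$-coloring.
Choi and Park~\cite[Question 2]{CP} asked for the exact value of
\[h(k)=\inf\{\mad(G):G\text{ has no \FI}\}.\]
We have $h(0)=2$ and $h(1)=\frac52$~\cite{BFKLSY,BCMRW}, and they proved that $\frac83\le h(2)\le\frac{46}{17}$.
We answer their question for all large $k$.

\begin{theorem}\label{thm:partition}
For every integer $k\ge1000$,
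\[h(k)=3-\frac{k+3}{2k^2+3k+3}.\]
For every $k\ge0$, the right side is an upper bound on $h(k)$.
\end{theorem}

For $k=0,1,2$ the formula gives $2,\frac52,\frac{46}{17}$.
Since $h(k)<3$, these partitions cannot be used to prove Theorem~\ref{thm:main}.

Our proofs do not use reducible configurations. Instead, we cut the graph into levels that can be treated one after another.
In Section~\ref{sec:coloring} we reduce Theorem~\ref{thm:main}(i) and (ii) to two lemmas on defective colorings, which are proved in Section~\ref{sec:defective}.
Section~\ref{sec:partition} proves the lower bound in Theorem~\ref{thm:partition}.
The constructions for both theorems, and some questions, are in Section~\ref{sec:remarks}.

We end the introduction with the tool common to all the proofs.
Let $H$ be a multigraph with positive edge weights $w$.
A \textit{payment} splits the weight of each edge $e=uv$ as $w(e)=p(u,e)+p(v,e)$, with both terms nonnegative. We say that $v$ \textit{pays} $p(v,e)$ on $e$.
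The \textit{load} $p(v)$ is the total that $v$ pays.
For any $b:V(H)\to\mathbb R_{\ge0}$, the max-flow min-cut theorem gives the following fractional form of a theorem of Hakimi~\cite{Ha}:
\begin{equation}\label{eq:hakimi}
\text{some payment has $p(v)\le b(v)$ for all $v$}\iff \sum_{e\in E(H[S])}w(e)\le\sum_{v\in S}b(v)\ \text{ for all $S\subseteq V(H)$.}
\end{equation}
So if every edge of a graph $G$ has weight $W$, then
\begin{equation}\label{eq:mad}
\mad(G)<2M/W\iff\text{some payment has all loads less than $M$,}
\end{equation}
and the same holds with weak inequalities on both sides.

Nadara and Smulewicz~\cite{NS} observed that a payment can be chosen so that directing each unevenly split edge toward the end that pays more creates no directed cycle. We need the following refinement, which is an instance of duality for minimum cost flows.

\begin{lemma}\label{lem:levels}
Let $0<\gamma\le\frac12$. For every payment of a weighted multigraph $H$, there are a payment $p$ with the same loads and a map $\lambda:V(H)\to\{1,2,\dots\}$ such that the following hold for every edge $e=uv$.
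\begin{itemize}
\item[\bf[L1]] If $\lambda(u)\le\lambda(v)$, then $p(v,e)\ge\gamma w(e)$.
\item[\bf[L2]] If $\lambda(u)\le\lambda(v)-1$, then $p(u,e)\le\gamma w(e)$.
\item[\bf[L3]] If $\lambda(u)\le\lambda(v)-2$, then $p(u,e)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the payments with the given loads, choose $p$ to minimize
\[\Phi=\sum_{e}\sum_{v\in e}\max\{0,\gamma w(e)-p(v,e)\}.\]
For each edge $e=uv$ and each end $u$ with $p(u,e)>0$, create an arc from $u$ to $v$. Give it length $1$ if $p(u,e)\le\gamma w(e)$, length $-1$ if $p(v,e)<\gamma w(e)$, and length $0$ otherwise.
Moving a small amount $t$ from $p(u,e)$ to $p(v,e)$ changes $\Phi$ by $t$ times this length.
Two opposite arcs from the same edge have nonnegative total length.
So does every other directed cycle, since moving $t$ along all its arcs preserves the loads.
Let $\lambda(v)$ be the least length of a directed path ending at $v$, plus an integer constant that makes all values positive.
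Then $\lambda(v)-\lambda(u)$ is at most the length of any arc from $u$ to $v$. This gives the contrapositives of [L1]--[L3].
\end{proof}

Whenever Lemma~\ref{lem:levels} is applied, we call $V_i=\lambda^{-1}(i)$ a \textit{level}, and we say that $u$ is \textit{earlier} than $v$ (and $v$ is \textit{later} than $u$) if $\lambda(u)<\lambda(v)$.
A \textit{level edge} has both ends in one level, and its ends are \textit{level neighbors}.
A \textit{back neighbor} of $v$ is an earlier neighbor or a level neighbor, and $B(v)$ is the set of back neighbors of $v$.
When $\gamma=\frac12$, every level edge is split evenly.

\section{Coloring Procedure}\label{sec:coloring}

Let $H$ be a weighted multigraph with a list $L(v)$ of colors at each vertex $v$.
We call $(H,L)$ a \textit{$(k,\eta,\mu)$-instance} if every list has size at most $k$, every edge has weight at least $\mu$, and some payment satisfies $p(v)+\eta<|L(v)|$ for all $v$.
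An \textit{$L$-coloring} chooses a color from each list, and it need not be proper.
We use two lemmas whose proofs are deferred to Section~\ref{sec:defective}.

\begin{itemize}
\item[\bf[D1]] (Lemma~\ref{lem:D1}) For an integer $d\ge0$, every $(k,0,\frac{d+2}{d+1})$-instance has an $L$-coloring in which each vertex is on at most $d$ monochromatic edges, all of weight less than 2.
\item[\bf[D2]] (Lemma~\ref{lem:D2}) For $0<\eta\le1$ and $s\ge5$, every $(k,\eta,1)$-instance has an $L$-coloring in which the monochromatic edges at each vertex have total weight at most $7k/s+6s^2/\eta$.
\end{itemize}

The next lemma turns such colorings into star colorings.
We would like the ends of a path $uzv$ to get different colors whenever $u$ or $v$ is a back neighbor of $z$. Insisting on this would double the number of colors.
We therefore allow a few exceptions, and in each of them we give $z$ a color that appears on no other neighbor of $u$ or $v$.

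\begin{lemma}\label{lem:reduction}
Let $k$ be a positive integer, let $0\le\eta\le1\le\mu\le2$ and $d\ge0$ be real, and put
\[M=k-\eta,\qquad W=\frac{M+\mu}2.\]
Suppose that $W\ge\max\{2d+6,\,3d+3\}$, and that every $(k,\eta,\mu)$-instance has an $L$-coloring with
\begin{equation}\label{eq:defect}
\sum_{\text{monochromatic }e\ni v}\lfloor w(e)+\eta\rfloor\le d\qquad\text{for every vertex }v.
\end{equation}
Then every graph $G$ with $\mad(G)<2M/W$ is star $k$-choosable.
\end{lemma}

\begin{proof}
Let $L$ assign lists of size $k$ to $G$, and give every edge weight $W$.
By \eqref{eq:mad} and Lemma~\ref{lem:levels} with $\gamma=\frac12$, we obtain levels and a payment $p$ with all loads less than $M$.
A vertex $v$ pays at least $W/2$ for each back neighbor, and $M<2W$, so $|B(v)|\le3$.

We define a coloring $c$ on $V_1,V_2,\dots$ in this order.
To color $V_i$, we build a $(k,\eta,\mu)$-instance $(H_i,L_i)$ with vertex set $V_i$ and take an $L_i$-coloring satisfying \eqref{eq:defect}.
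An edge of $H_i$ with weight at least $W/3$ is then not monochromatic, since $W/3\ge d+1$.

Let $z$ be a vertex with $\lambda(z)>i$ that has a neighbor in $V_i$. We call $z$ a \textit{link of $V_i$} if the set $S(z)$ of its neighbors in $V_1\cup\dots\cup V_i$ has size at least 2.
Let $q(z)$ be the total that a link $z$ pays on its edges not going to $S(z)$. Since $p(z)<M=2W-\mu$,
\begin{equation}\label{eq:link}
\sum_{u\in S(z)}p(u,uz)>(|S(z)|-2)W+\mu+q(z).
\end{equation}
The sum is positive. By [L3], it follows that $z\in V_{i+1}$ and that only vertices of $V_i$ contribute to the sum. By [L2], each contributes at most $W/2$.
In particular, if $|S(z)|=3$, then $S(z)\subseteq V_i$.

A link $z$ with $S(z)=\{u,v\}\subseteq V_i$ will give an edge $e_z$ of $H_i$ between $u$ and $v$, with weight
\begin{equation}\label{eq:ez}
w(e_z)=p(u,uz)+p(v,vz)>\mu+q(z).
\end{equation}
We call $z$ \textit{special} if $e_z$ turns out to be monochromatic.
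In that case $q(z)<w(e_z)<W/3$, so $z$ has no third back neighbor, that is, $B(z)=\{u,v\}$.

Suppose that all levels before $V_i$ are colored, so that the special vertices in $V_i$ are known.
Start with no edges and with $L_i=L$, and apply the following rules.

\begin{itemize}
\item[\bf R1] Consider the special vertices $z\in V_i$ one by one, and let $B(z)=\{u,v\}$.
Replace $L_i(z)$ by a subset $T(z)$ of size $\lfloor w(e_z)+\eta\rfloor$.
Choose it to contain no color used on $\{u,v\}\cup B(u)\cup B(v)$, and to be disjoint from every previously chosen $T(z')$ with $B(z')\cap B(z)\ne\emptyset$.
Then, for $u\in V_{i-1}$, let $R(u)$ be the union of the sets $T(z)$ with $u\in B(z)$.

\item[\bf R2] For each non-special $v\in V_i$ and each earlier neighbor $z$ of $v$, delete from $L_i(v)$ the set $R(z)$ and the colors used on $\{z\}\cup B(z)$.

\item[\bf R3] For each $v\in V_i$, each level neighbor $z$ of $v$, and each $u\in(\{z\}\cup B(z))\setminus\{v\}$, do the following. If $u$ is earlier than $v$, delete $c(u)$ from $L_i(v)$. Otherwise join $u$ and $v$ by an edge of weight $W/3$. This rule adds at most one edge for each pair.

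\item[\bf R4] For each link $z$ of $V_i$, do the following.
If $S(z)=\{u,v\}$ with $u$ earlier than $v$, delete $c(u)$ from $L_i(v)$.
If $S(z)=\{u,v\}\subseteq V_i$, add the edge $e_z$.
If $|S(z)|=3$, add a triangle on $S(z)$ whose edges have weight $W/3$.
\end{itemize}

By \eqref{eq:defect} for $H_{i-1}$, the sizes of the sets $T(z)$ with $u\in B(z)$ sum to at most $d$. Hence $|R(u)|\le d$.
This also shows that R1 can be carried out: if $t=|T(z)|\ge1$, then at most $7+2(d-t)$ colors are excluded, and $7+2(d-t)+t\le2d+6\le W\le k$.

\begin{claim}
$(H_i,L_i)$ is a $(k,\eta,\mu)$-instance.
\end{claim}

\begin{proof}
All weights are at least $\mu$, by \eqref{eq:ez} and since $W/3\ge2$.
We define a payment of $H_i$. The \textit{expenses} of $v\in V_i$ are what it pays in $H_i$, plus 1 for each color deleted from its list by R2--R4.
We show that the expenses of $v$ due to a neighbor $z$ in $G$ are at most $p(v,vz)$.

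Suppose that $z$ is earlier than $v$. Then the expenses are at most $d+1+|B(z)|$, and $p(v,vz)\ge W/2\ge d+3$.
This suffices unless $|B(z)|=3$. In that case $p(z,vz)<M-3W/2=W/2-\mu$, so $p(v,vz)>d+4$.

Suppose that $z$ is a level neighbor of $v$. Split the edges from R3 evenly.
Each of the at most three vertices $u$ in R3 costs $v$ either $1$ or $W/6\ge1$, so the expenses are at most $W/2=p(v,vz)$.

Suppose that $z$ is later than $v$. There are no expenses unless $z$ is a link.
In the first case of R4, we have $p(v,vz)>\mu\ge1$ by \eqref{eq:link}.
In the second case, let each end $v$ of $e_z$ pay $p(v,vz)$ on it.
In the third case, the three amounts $p(v,vz)$ with $v\in S(z)$ sum to more than $W$, and any two of them sum to more than $W/2$. By \eqref{eq:hakimi}, they suffice to pay for the triangle.

Thus the total expenses of a non-special vertex are less than $M=k-\eta$.
A special vertex $v$ has expenses only from later neighbors. By \eqref{eq:ez}, they total at most
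\[q(v)<w(e_v)-1<|T(v)|-\eta.\]
In both cases, the load of $v$ in $H_i$ is less than $|L_i(v)|-\eta$.
\end{proof}

So the procedure colors all of $G$ from its lists. The coloring is proper by R1--R3, and it has two further properties.

\begin{itemize}
\item[\bf[P1]] \textit{If $uzv$ is a path with $u\in B(z)$ and $c(u)=c(v)$, then $z$ is special.}

If $v$ is earlier than $u$, then $v\in B(z)$ as well, so we may assume $\lambda(u)\le\lambda(v)=i$.
Rules R1 and R2 exclude $\lambda(z)<i$, and R3 excludes $\lambda(z)=i$.
Hence $z$ is a link of $V_i$, and by R4 the edge $e_z$ exists and is monochromatic.

\item[\bf[P2]] \textit{If $z$ is special and $u\in B(z)$, then no other neighbor $y$ of $u$ has color $c(z)$.}

This follows from R1 if $y\in B(u)$, or if $y$ is special and later than $u$. Otherwise it follows from R2, since $c(z)\in R(u)$.
\end{itemize}

Suppose that $v_1v_2v_3v_4$ is a 2-colored path. By symmetry, assume $v_3\in B(v_2)$.
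Then $v_2$ is special by [P1], and $c(v_4)=c(v_2)$ contradicts [P2]. Hence $c$ is a star coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)}, {\rm(ii)} and Corollary~\ref{cor:planar}]
For (i), let $d=\lceil k/7\rceil-2$, $\eta=0$, and $\mu=\frac{d+2}{d+1}$. Then $7d+8\le k\le7d+14$.
We have $2W=k+\mu\ge12$ if $d=0$, and $2W>7d+9$ if $d\ge1$. In both cases $W\ge\max\{2d+6,3d+3\}$.
Condition \eqref{eq:defect} holds by [D1], and
\[\frac{2M}W=\frac{4k}{k+\mu}=4-\frac4{k+1-k/(d+2)}\ge4-\frac4{k-6}.\]
So Lemma~\ref{lem:reduction} gives (i).
For $k=10$ we have $2M/W=\frac{10}3$, which gives Corollary~\ref{cor:planar}; a planar graph of girth at least 5 has maximum average degree less than $\frac{10}3$ by Euler's formula.

For (ii), let $\eta=10^7/k$, $\mu=1$, and $d=0.152k$.
By [D2] with $s=100$, the monochromatic weight at each vertex can be made at most $0.076k$. As $\lfloor w(e)+\eta\rfloor\le2w(e)$, this gives \eqref{eq:defect}.
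Moreover, $W\ge k/2\ge3d+3\ge2d+6$, and $2M/W=4-4/(k+1-\eta)$. So Lemma~\ref{lem:reduction} gives (ii).
\end{proof}

\section{Defective Colorings [D1]--[D2]}\label{sec:defective}

A coloring has \textit{defect} $d$ if each vertex is on at most $d$ monochromatic edges.
Hendrey and Wood~\cite{HW} proved that a graph with $\mad(G)<\frac{2d+2}{d+2}k$ can be colored with defect $d$ from any lists of size $k$; see~\cite{GKKLP} for recent related results on partitions and clustered colorings.
Our first lemma is a weighted version of their theorem, and we follow their proof. Both proofs in this section use the minimization argument of Lov\'asz~\cite{Lo}.

\begin{lemma}\label{lem:D1}
For an integer $d\ge0$, every $(k,0,\frac{d+2}{d+1})$-instance $(H,L)$ has an $L$-coloring in which each vertex is on at most $d$ monochromatic edges, all of weight less than $2$. {\bf[D1]}
\end{lemma}

\begin{proof}
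We use induction on $|V(H)|$. For $A\subseteq V(H)$ and $v\notin A$, let $\deg_A(v)$ be the number of edges from $v$ to $A$, and let $g_A(v)$ be the sum of $w(e)-1$ over the other edges at $v$.
Starting with $A=\emptyset$, add a vertex $v$ with $\deg_A(v)+g_A(v)\ge|L(v)|$ to $A$ as long as there is one.
If all vertices are added, then summing these inequalities gives $\sum_ew(e)\ge\sum_v|L(v)|$, which contradicts the existence of the payment.
So the process stops with $A\ne V(H)$.

Color $H[A]$ by induction. For $v\notin A$, delete from $L(v)$ the colors of the neighbors of $v$ in $A$. More than $g_A(v)$ colors remain.
Color $H-A$ from the remaining lists so as to minimize the sum of $w(e)-1$ over the monochromatic edges.
No recoloring of a single vertex $v$ decreases this sum, so by averaging over the colors available to $v$, the monochromatic edges at $v$ contribute less than 1.
Each of them contributes at least $\frac1{d+1}$, and the lemma follows.
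\end{proof}

For $\mad(G)<2k-2$, the theorem of Hendrey and Wood gives defect $k-2$, which is too large for Lemma~\ref{lem:reduction}.
The next lemma, with unit weights, $\eta=1$, and $s=k^{1/3}$, lowers this to $13k^{2/3}$ for $k\ge125$.
The gain comes from coloring each level so that few vertices of the next level are forced into a monochromatic edge.

\begin{lemma}\label{lem:D2}
For $0<\eta\le1$ and $s\ge5$, every $(k,\eta,1)$-instance $(H,L)$ has an $L$-coloring in which the monochromatic edges at each vertex have total weight at most $7k/s+6s^2/\eta$. {\bf[D2]}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:levels} to $H$ with $\gamma=\frac12$.
Let $r(v)$ be $\eta$ plus the total that $v$ pays on edges to its own level and to later levels. Then $\eta\le r(v)<|L(v)|\le k$.
We define a coloring $c$ level by level. Before $V_i$ is colored, each $v\in V_i$ will have a set $A(v)\subseteq L(v)$ such that the following hold.
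\begin{itemize}
\item[\bf[A1]] $|A(v)|=\max\{1,\lfloor r(v)/s\rfloor\}$. In particular, $|A(v)|\ge r(v)/(2s)$.
\item[\bf[A2]] For each $\alpha\in A(v)$, at most one edge joins $v$ to an earlier vertex of color $\alpha$. Such an edge has weight less than 2, and its other end is in $V_{i-1}$.
\item[\bf[A3]] Each $u\in V_{i-1}$ is on at most $k/s+2s^2/\eta+1$ edges $uv$ with $v\in V_i$ and $c(u)\in A(v)$.
\end{itemize}
For $i=1$, any subsets of the right sizes will do. Given the sets for $V_i$, we color $V_i$ from them and find the sets for $V_{i+1}$ in three steps.

\medskip\noindent(1) \underline{Thin out the sets.}
For $v\in V_i$, choose $A'(v)\subseteq A(v)$ of size $\lceil|A(v)|/s\rceil$, so as to minimize the sum of $w(e)|A'(u)\cap A'(v)|$ over the edges $e=uv$ inside $V_i$. By [A1],
\[\frac{r(v)}{2s^2}\le|A'(v)|\le\frac k{s^2}+1.\]
Let $X_v(\alpha)$ be the total weight of the level edges $uv$ with $\alpha\in A'(u)$.
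The level edges at $v$ have total weight at most $2r(v)$, so $\sum_\alpha X_v(\alpha)\le2r(v)(k/s^2+1)$.
Fix $\alpha\in A'(v)$. By minimality, $X_v(\alpha)\le X_v(\alpha')$ for all $\alpha'\in\{\alpha\}\cup(A(v)\setminus A'(v))$.
This set has size at least $(1-1/s)|A(v)|\ge2r(v)/(5s)$. Hence
\begin{equation}\label{eq:inside}
X_v(\alpha)\le5k/s+5s\qquad\text{for all }\alpha\in A'(v).
\end{equation}

\medskip\noindent(2) \underline{Color $V_i$.}
We distribute one color at a time, as in the kernel method for list coloring (see~\cite{Ga}).
A color $\alpha$ is \textit{free} at $v\in V_{i+1}$ if $\alpha\in L(v)$ and no neighbor of $v$ has received $\alpha$ so far.
There is one round for each color. A vertex $v\in V_{i+1}$ is \textit{served} if the color of some completed round is free at $v$; that color stays free at $v$ for the rest of this step.

During the round for $\alpha$, the \textit{pressure} on $u\in V_i$ is the total that $u$ pays on edges to unserved vertices of $V_{i+1}$ at which $\alpha$ is currently free.
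As long as some uncolored $u\in V_i$ has $\alpha\in A'(u)$ and pressure at most $2s^2$, give one such vertex the color $\alpha$.

Suppose that $u\in V_i$ is never colored. Then for each $\alpha\in A'(u)$, the pressure on $u$ exceeds $2s^2$ when the round for $\alpha$ ends.
All vertices contributing to this pressure then become served, so no edge is counted for two colors $\alpha$.
Hence $u$ pays more than $2s^2|A'(u)|\ge r(u)$ on edges to $V_{i+1}$, a contradiction. So all of $V_i$ is colored.

Call $v\in V_{i+1}$ \textit{blocked} if no color is now free at $v$.
Call an edge $e=uv$ with $u\in V_i$ and $v\in V_{i+1}$ \textit{solitary} if $c(u)\in L(v)$ and $e$ is the only edge from $v$ to an earlier vertex of color $c(u)$.
If $uv$ is solitary and $v$ is blocked, then just before $u$ was colored, $v$ was unserved and $c(u)$ was free at $v$. Therefore
\begin{equation}\label{eq:pressure}
\text{each $u\in V_i$ pays at most $2s^2$ on solitary edges to blocked vertices.}
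\end{equation}

\medskip\noindent(3) \underline{Find the sets for $V_{i+1}$.}
For $v\in V_{i+1}$ and $\alpha\in L(v)$, let $P_v(\alpha)$ be the total that $v$ pays on edges to earlier vertices of color $\alpha$, and put $\sigma_v(\alpha)=\max\{0,1-P_v(\alpha)\}$.
Since $p(v)+\eta<|L(v)|$, we have $\sum_\alpha\sigma_v(\alpha)\ge r(v)\ge\eta$.

Suppose that $\sigma_v(\alpha)>0$ and $\alpha$ is not free at $v$.
Since $v$ pays at least $w(e)/2\ge\frac12$ on each edge $e$ to an earlier vertex, exactly one edge $e=uv$ contributes to $P_v(\alpha)$, and $w(e)<2$. Moreover,
\begin{equation}\label{eq:slack}
0<\sigma_v(\alpha)=1-p(v,e)\le p(u,e).
\end{equation}
By [L3], $u\in V_i$, so $e$ is solitary. We call $u$ the \textit{owner} of the pair $(v,\alpha)$.
If $\alpha$ is free at $v$, let the owner of $(v,\alpha)$ be a dummy vertex $*$.
Regard each pair $(v,\alpha)$ with $\sigma_v(\alpha)>0$ as an edge from $v$ to its owner. This defines a bipartite multigraph, and we give its edges values in $[0,1]$ as follows.
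\begin{itemize}
\item If $r(v)\ge s$, give $(v,\alpha)$ the value $\sigma_v(\alpha)/s$.
\item If $r(v)<s$ and $v$ is not blocked, give the value 1 to one pair $(v,\alpha)$ with $\alpha$ free, and the value 0 to the other pairs at $v$.
\item If $r(v)<s$ and $v$ is blocked, give $(v,\alpha)$ the value $\sigma_v(\alpha)/\sum_{\alpha'}\sigma_v(\alpha')$, which is at most $\sigma_v(\alpha)/\eta$.
\end{itemize}
The total value at $v\in V_{i+1}$ is at least $\max\{1,r(v)/s\}$.
By \eqref{eq:pressure} and \eqref{eq:slack}, the total value at $u\in V_i$ is at most $k/s+2s^2/\eta$.
The incidence matrix of a bipartite multigraph is totally unimodular, so we can select pairs in such a way that the number selected at each vertex is the floor or the ceiling of the total value there.
Let $A(v)$ consist of $\max\{1,\lfloor r(v)/s\rfloor\}$ colors $\alpha$ for which $(v,\alpha)$ is selected. Then [A1]--[A3] hold for $V_{i+1}$.

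\medskip
Finally, consider the monochromatic edges at a vertex. Those to earlier levels are bounded by [A2], the level edges by \eqref{eq:inside}, and those to later levels by [A2] and [A3]. Their total weight is at most
\[2+\Big(\frac{5k}s+5s\Big)+2\Big(\frac ks+\frac{2s^2}\eta+1\Big)\le\frac{7k}s+\frac{6s^2}\eta.\qedhere\]
\end{proof}

\section{Partitioning Procedure}\label{sec:partition}

In this section we prove the lower bound in Theorem~\ref{thm:partition}. Put
\begin{equation}\label{eq:constants}
W=\frac{2k^2+3k+3}{k+3},\qquad M=\frac{3W-1}2,\qquad\beta=\frac{2k}{k+3}.
\end{equation}
Then $2M/W=3-1/W$ is the value in the theorem, and a direct calculation gives
\begin{equation}\label{eq:identities}
M-W=k-\beta,\qquad M=k+1+\beta k.
\end{equation}
Let $k\ge1000$, so that $2k-3<W<2k$ and $1.9<\beta<2$. Let $G$ be a graph with $\mad(G)<2M/W$.
We will find a set $I$ such that $G-I$ is a forest and every closed neighborhood contains at most $k$ vertices of $I$. We then split $I$ into $k$ sets that are 2-independent.

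Give every edge weight $W$. By \eqref{eq:mad} and Lemma~\ref{lem:levels} with $\gamma=\frac1{10}$, we obtain levels and a payment with all loads less than $M<1.5W$.
A vertex pays at least $0.1W$ for each back neighbor, so it has at most 14 of them.
It pays at least $0.9W$ for an earlier neighbor, so it has at most one, which we call its \textit{parent}.
Thus the later neighbors of a vertex are its \textit{children}. A vertex with no parent is a \textit{root}.
Let $\ell(v)$ be the number of level neighbors of $v$.

For a non-root $y$, the edge to its parent is its \textit{parent edge}. Let $\pi(y)$ be what the parent pays on this edge, and let $q(y)$ be the total that $y$ pays on all other edges. By \eqref{eq:identities},
\begin{equation}\label{eq:parent}
q(y)<0.6W,\qquad\pi(y)>q(y)+W-M=q(y)-k+\beta.
\end{equation}
Consider the vertices that pay less than $0.6W$ in total on level edges; these include all non-roots. On a level edge between two such vertices, each end pays more than $0.4W$. Hence these edges form a matching.

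\medskip\noindent(1) \underline{Fractional demands.}
An \textit{ear} is a level edge between two non-roots. It is \textit{crowded} if one of its ends is on another level edge.
We define a number $x(y)\in[0,1]$ for every non-root $y$, which should be thought of as the extent to which the parent edge of $y$ has to be cut.

For an ear $yy'$, \eqref{eq:parent} gives $\pi(y)+\pi(y')>3W-2M=1$. Choose $x(y)\le\pi(y)$ and $x(y')\le\pi(y')$ with $x(y)+x(y')=1$.
If the ear is crowded, then $\pi(y)+\pi(y')>0.1W$, and we make this choice so that $x=1$ at an end with $\pi>0.05W$.
Next, working from the last level to the first, define
\[D(v)=\ell(v)+\sum_{y\text{ a child of }v}x(y)\]
for every vertex $v$, and $x(v)=\min\{1,\max\{0,D(v)-k\}\}$ for every non-root $v$ that is not on an ear.
A non-root $y$ is \textit{heavy} if $D(y)>k-1$. A non-root is \textit{safe} if it has at most $k/2$ heavy children, and \textit{unsafe} otherwise.

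\begin{claim}\label{cl:demand}
Let $y$ be a non-root.
\begin{itemize}
\item[\rm(a)] We have $\pi(y)\ge x(y)$. If $y$ is heavy, then $\pi(y)\ge x(y)+0.9$. If $D(y)\ge k$, then $\pi(y)\ge x(y)+\beta$.
\item[\rm(b)] If $y$ pays more than $0.4W$ on a level edge, then $y$ is safe and $D(y)<0.75k$.
\item[\rm(c)] If $y$ is unsafe, then $D(y)<0.75k$. In particular, heavy vertices are safe.
\end{itemize}
\end{claim}

\begin{proof}
We use induction from the last level. Let $y$ have $m$ heavy children.
By (a) for the children of $y$, and since $y$ pays at least 1 on each level edge, we have
\[D(y)+0.9m\le q(y)<1.2k.\]
This gives (c). Under the hypothesis of (b), the same count gives $D(y)+0.9m<1+0.2W<1+0.4k$, which proves (b).
If $y$ is on an ear, then it is not heavy by (b), and (a) holds by the choice of $x(y)$.
Otherwise (a) follows from the definition of $x(y)$, since \eqref{eq:parent} gives $\pi(y)>D(y)-k+\beta$.
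\end{proof}

For a root $u$, let $n(u)$ be the number of children $y$ of $u$ with $D(y)\ge k$.
Let $I_0$ be the set of roots $u$ with $\ell(u)+n(u)\le k-1$, and let $G'=G-I_0$.
Consider a root $u\notin I_0$, and let $P$ be the total it pays on level edges. By Claim~\ref{cl:demand}(a) and \eqref{eq:identities},
\[P+D(u)-\ell(u)+\beta n(u)<k+1+\beta k.\]
As $n(u)\ge k-\ell(u)$, we obtain $P+D(u)<k+1+3\ell(u)$. Since $P\ge4\ell(u)$ and $\ell(u)\le14$, this gives $P<0.6W$ and
\begin{equation}\label{eq:root}
D(u)<k+1-\ell(u).
\end{equation}
Therefore the level edges of $G'$ form a matching, and each end of such an edge pays more than $0.4W$ on it. We call these ends \textit{matched}. Claim~\ref{cl:demand}(b) applies to every matched non-root.

\medskip\noindent(2) \underline{Rounding.}
Let $Y$ be the set of non-roots whose parent is in $G'$.
A vertex $v$ of $G'$ is \textit{tight} if it is unmatched and either $v\notin Y$ or $k<D(v)<k+1$.
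Put $D^*(v)=\lfloor D(v)\rfloor$ if $v$ is tight, and $D^*(v)=\lceil D(v)\rceil$ otherwise.
For $J\subseteq Y$, let $E_J$ be the set of parent edges of the vertices in $J$.

\begin{claim}\label{cl:round}
There is a set $J\subseteq Y$ with the following properties.
\begin{itemize}
\item[\rm(a)] $J$ contains every $y\in Y$ with $x(y)=1$, and no $y$ with $x(y)=0$.
\item[\rm(b)] Every vertex $v$ of $G'$ has at most $D^*(v)-\ell(v)$ children in $J$.
\item[\rm(c)] $G'-E_J$ is a forest.
\end{itemize}
\end{claim}

\begin{proof}
Let $J_1=\{y\in Y:x(y)=1\}$. For $v\in V(G')$, let $b(v)$ be $D^*(v)-\ell(v)$ minus the number of children of $v$ in $J_1$. This is a nonnegative integer.
Consider two matroids on $E(G')\setminus E_{J_1}$, with rank functions $r_1$ and $r_2$.
The first is the graphic matroid. The second is the partition matroid whose independent sets are the sets $E_{J'}$ such that $0<x(y)<1$ for all $y\in J'$, and each $v$ has at most $b(v)$ children in $J'$.
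It suffices to partition the ground set into two sets, one independent in each matroid.
By the matroid partition theorem~\cite{EF}, this is possible if and only if $|X|\le r_1(X)+r_2(X)$ for every subset $X$ of the ground set.

Both ranks are additive over the components of $X$. So assume that $X$ is nonempty and connected, with vertex set $S$.
Let $\varepsilon(v)=\max\{0,D(v)-D^*(v)\}$, which is less than 1, and is 0 unless $v$ is tight.
Let $t(v)$ be the sum of $x(y)$ over the children $y$ of $v$ with $vy\in X$.
Then $t(v)\le b(v)+\varepsilon(v)$, and $t(v)$ is at most the number of these children with $x(y)>0$. Hence
\[r_2(X)\ge\sum_{v\in S}\big(t(v)-\varepsilon(v)\big).\]
Give each $v\in S$ charge $\varepsilon(v)$, and a further $1-x(v)$ if it has a parent edge in $X$.
For each level edge $yy'\in X$, give charges $x(y)$ and $x(y')$ to $y$ and $y'$ if both are in $Y$, and otherwise give charge 1 to an end not in $Y$.
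Each level edge gives out charge 1, so the total charge is at least $|X|-r_2(X)$.

No vertex gets more than 1. Indeed, a matched vertex has $\varepsilon=0$, and an unmatched vertex $v\in Y$ has $\varepsilon(v)\in\{0,x(v)\}$.
Now take $v\in S$ in the first level that meets $S$. No vertex of this level has its parent edge in $X$.
So either $v$ gets only $\varepsilon(v)<1$, or $v$ is on a level edge of $X$ whose two ends together get exactly 1.
Thus $|X|-r_2(X)<|S|$. Both sides are integers, so $|X|-r_2(X)\le|S|-1=r_1(X)$.
\end{proof}

\medskip\noindent(3) \underline{Choosing $I$.}
Start with $I=I_0$ and with $J$ as in Claim~\ref{cl:round}.
We treat $V_1,V_2,\dots$ in this order, keeping $T=G'-E_J-I$ a forest. For each level $V_i$ we perform two steps.

\begin{itemize}
\item[Step 1.] Consider each ear in $V_i$ once. Suppose that its ends can be named $y,y'$, with parents $u,u'$, so that
\begin{equation}\label{eq:repair}
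y\in J,\qquad u\notin I,\qquad\text{and}\qquad u'\in I\ \text{ or }\ y'\in J.
\end{equation}
Then remove $y$ from $J$, which returns the edge $uy$ to $T$.
If this creates a cycle in $T$, follow that unique cycle from $u$ through $y$.
Since $u'y'$ is not in $T$, the cycle leaves the ear through a child of $y$ or of $y'$.
Unsafe vertices are unmatched, so whenever the cycle enters an unsafe vertex from its parent, it continues to a child.
Hence the cycle descends from the ear until it first reaches a safe vertex $z$.
Add $z$ to $J$, which destroys the cycle. We say that the parent of $z$ \textit{assists}.

\item[Step 2.] Add a non-root $y\in V_i$ with parent $u$ to $I$ in exactly the following cases:
\[u\notin I\text{ and }y\in J;\qquad u\in I_0\text{ and }D(y)\ge k;\qquad u\in I\setminus I_0\text{ and $y$ is heavy}.\]
\end{itemize}

After Step 1, no ear in $V_i$ satisfies \eqref{eq:repair} under either naming of its ends, and $J\cap V_i$ does not change again.
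At the end, every edge of $E_J$ has an end in $I$. So $G-I$ is a subgraph of $T$, and hence a forest.

A vertex that assists is an end of the ear under consideration, or an unsafe vertex whose nearest safe ancestor is such an end.
So a vertex assists at most once, and if it does, then $D<0.75k$ at this vertex by Claim~\ref{cl:demand}.
A vertex with $x>0$ is heavy or on an ear. Hence all vertices of $J$, and all vertices of $I\setminus I_0$, are safe.

\begin{claim}\label{cl:count}
Every vertex $v$ satisfies $|N_G[v]\cap I|\le k$. If $v\notin I$ and $D(v)<0.75k$, then $|N_G[v]\cap I|\le0.75k+3$.
\end{claim}

\begin{proof}
If $v\in I_0$, the count is at most $1+\ell(v)+n(v)\le k$. If $v\in I\setminus I_0$, then $v$ is safe, and the count is at most $1+14+k/2$.

Let $v\notin I$. By Claim~\ref{cl:round}(b), at most $D^*(v)$ of its level neighbors and children are in $I$, or at most $D^*(v)+1$ if $v$ assists.
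Allowing for the parent, this settles the case $D(v)<0.75k$.
Otherwise $v$ does not assist, and $v$ is a root or is unmatched.
If $v$ is a root, then $D^*(v)\le k$ by \eqref{eq:root}, since $v$ is tight when $\ell(v)=0$.

It remains to consider an unmatched $v$ with a parent $u$.
If $u\notin I$, then $v\notin J$. Only ends of ears are ever removed from $J$, so $x(v)<1$. Thus $D(v)<k+1$, and $D^*(v)\le k$.
If $u\in I_0$, then $v$ is tight and $D(v)<k$, so $D^*(v)\le k-1$.
If $u\in I\setminus I_0$, then $v$ is not heavy, so again $D^*(v)\le k-1$. In each case the count is at most $k$.
\end{proof}

\medskip\noindent(4) \underline{Splitting $I$.}
Call $y\in I$ \textit{plain} if it is a non-root that either has no level neighbor or is on an uncrowded ear.
Order $I$ by levels, with the plain vertices last within each level.
We show that each $y\in I$ is preceded by fewer than $k$ vertices at distance at most 2 from it. Greedy coloring then splits $I$ into $k$ sets that are 2-independent.
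A child of $y$ has no earlier neighbor other than $y$, so we need only consider paths that start from $y$ toward a back neighbor.

Suppose that $y$ is plain, with parent $u$.
If $y$ is on an ear $yy'$, then $y$ is not heavy, so $u\notin I$ and $y\in J$. Since \eqref{eq:repair} fails, neither $y'$ nor its parent is in $I$.
So, whether or not $y$ is on an ear, all the vertices to be counted lie in $N_G[u]\setminus\{y\}$. There are at most $k-1$ of them by Claim~\ref{cl:count}.

Suppose that $y$ is not plain.
There are at most $14+14^2=210$ vertices that are back neighbors of $y$ or back neighbors of these.
Any other vertex to be counted is a child of the parent $u$ of $y$.
If $u\notin I$ and $u$ assists, then Claim~\ref{cl:count} bounds the total by $210+0.75k+3<k$.

Otherwise every child $z$ of $u$ in $I$ is heavy or has $x(z)>0$. Then $\pi(z)>0$, so by [L3] all these children are in one level, and only the non-plain ones precede $y$.
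A non-plain one is either the end of a crowded ear with $x=1$, or a heavy vertex with a level neighbor.
In the first case $\pi(z)>0.05W$ by the choice of $x$. In the second case $q(z)>k-2+0.1W$, so $\pi(z)>0.05W$ by \eqref{eq:parent}.
As $p(u)<1.5W$, there are fewer than 30 such children, and the total is less than $240$.

Hence $G$ has an \FI, which proves the lower bound in Theorem~\ref{thm:partition}.

\section{Remarks}\label{sec:remarks}

We first give the two constructions that complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:partition}.
The first subdivides the standard example from the theory of defective colorings (see~\cite{Wo18}).

\begin{construction}
Fix $k\ge2$. Let $Q_0=K_1$, and form $Q_j$ from $k$ disjoint copies of $Q_{j-1}$ by adding a vertex adjacent to all others.
In every coloring of $Q_j$ with at most $j$ colors, some vertex has $k$ neighbors of its own color.
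Indeed, either the color of the new vertex appears in every copy, or induction applies to a copy that misses it.

Let $G$ be obtained from $Q_k$ by subdividing every edge once, and suppose that $G$ has a star $k$-coloring.
Some vertex $u$ of $Q_k$ has the same color as $k$ of its neighbors $v_1,\dots,v_k$ in $Q_k$. Let $z_j$ subdivide $uv_j$.
The vertices $z_j$ avoid the color of $u$, so two of them, say $z_1$ and $z_2$, have the same color. Then $v_1z_1uz_2$ is 2-colored, a contradiction.

The graph $Q_k$ arises from the complete $k$-ary tree of depth $k$ by joining each vertex to all its ancestors.
Give its edges weight 1, and let each edge be paid for by its deeper end, except that the parent of a leaf pays $\frac1{k+1}$ on the edge to that leaf.
In this payment $p$, all loads are at most $\rho=k-\frac1{k+1}$.
Now give the edges of $G$ weight $\rho+1\ge2$, and let each vertex $v$ of $Q_k$ pay $2p(v,e)$ on its half of each edge $e$.
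Each subdividing vertex then pays $2(\rho+1)-2=2\rho$, so all loads are at most $2\rho$.
By \eqref{eq:mad}, $\mad(G)\le\frac{4\rho}{\rho+1}=4-\frac4{\rho+1}$. This proves Theorem~\ref{thm:main}(iii).
\end{construction}

The second construction uses pendent triangles, as does the example for $k=2$ in~\cite{CP}. A \textit{pendent triangle} at $v$ is a triangle consisting of $v$ and two new vertices of degree 2.

\begin{construction}
Fix $k\ge0$. Form $G$ from the star $K_{1,k}$ by attaching one pendent triangle at the center $u$ and $k+1$ pendent triangles at each leaf.
In an \FI, every closed neighborhood has at most $k$ vertices outside $F$, and every triangle has a vertex outside $F$.
So all $k$ leaves are outside $F$. Together with a vertex of the triangle at $u$, they give $k+1$ vertices of $N_G[u]$ outside $F$. Hence $G$ has no \FI.

Take $W$, $M$, and $\beta$ from \eqref{eq:constants}, and give every edge weight $W$.
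In each pendent triangle, let each vertex of degree 2 pay $W/2$ on the edge to the other, and $W-\frac12$ on its remaining edge. These vertices have load $M$, and the triangle costs its attachment vertex 1.
On each edge of the star, let the leaf pay $\beta k$ and let $u$ pay $\beta+1$.
By \eqref{eq:identities}, these amounts sum to $W$, and every load equals $M$. So $\mad(G)=2M/W$, which proves the upper bound in Theorem~\ref{thm:partition}.
\end{construction}

We have not optimized the constants $10^7$ and $1000$, and our results do not improve the entries of Table~\ref{table}.
The equality in Corollary~\ref{cor:exact} does need some lower bound on $k$, since $f(4)\le\frac{18}7<3$.

\begin{question}
What is the least $k_0$ such that $f(k)\ge4-\frac4k$ for all $k\ge k_0$?
\end{question}

Theorem~\ref{thm:main} leaves open the constant in the term of order $k^{-3}$.

\begin{question}
Does $k^3\big(4-\frac4{k+1}-f(k)\big)$ converge, and if so, to what limit?
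\end{question}

The formula in Theorem~\ref{thm:partition} is also correct for $k\le1$, and for $k=2$ it agrees with the value proposed in~\cite{CP}.

\begin{question}
Is $h(k)=3-\frac{k+3}{2k^2+3k+3}$ for every $k$?
\end{question}

\end{document}
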